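\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\iu}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\sO}{\mathsf O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Split-step discretizations of the nonlinear Schr\"odinger equation:\\
invariant tori and error bounds for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

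\begin{document}
\maketitle

\begin{abstract}
We consider splitting methods with Fourier collocation for the nonlinear
Schr\"odinger equation on the circle. We prove that quasi-periodic solutions
survive the discretization below an amplitude threshold which is uniform in the
time step $\tau$ and in the number $K$ of grid points. Most of these solutions
are followed \emph{for all times} by a numerical solution, with error
$O(\tau^p+e^{-cK})$ for a method of order $p$. This holds for every step with
$\tau K^2\le12$, and for most steps with $\tau K$ bounded. If the method is
started from the exact datum, the error grows at most linearly in time. The
proof is a KAM scheme for maps which is uniform in $\tau$ and $K$.
\end{abstract}

\tableofcontents

\section{Main result}

This paper concerns the behaviour, over unbounded time intervals, of the
standard discretizations of the nonlinear Schr\"odinger (NLS) equation
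\begin{equation}\label{NLS}
\iu\partial_tu=-\partial_x^2u+g(|u|^2)u,\qquad x\in\T:=\R/2\pi\Z .
\end{equation}
Here $g:[0,\infty)\to\R$ is analytic near the origin, $g(0)=0$ and
$g_1:=g'(0)\neq0$. The sign of $g_1$ is arbitrary and no integrability is
assumed.

Let $\Z_K:=\Z/K\Z$ and let $\T_K:=\frac{2\pi}K\Z_K$ be the grid. Put
$|j|_K:=\dist(j,K\Z)$ and $\lambda_j:=|j|_K^2$. The linear and the nonlinear
part of \eqref{NLS} define two explicit flows on grid functions,
\[
A_t\,e^{\iu jx}:=e^{-\iu t\lambda_j}e^{\iu jx}\quad(j\in\Z_K),\qquad
N_t(u):=e^{-\iu tg(|u|^2)}u .
\]
A \emph{split-step Fourier method} with time step $\tau$ is the iteration
\begin{equation}\label{scheme}
u^{n+1}=A_{\mathsf a_M\tau}\circ N_{\mathsf b_M\tau}\circ\dots\circ
A_{\mathsf a_1\tau}\circ N_{\mathsf b_1\tau}(u^n),
\end{equation}
with real coefficients such that $\sum\mathsf a_m=\sum\mathsf b_m=1$. No filter
or dealiasing is applied. Consider the same composition on $\T$, with $j^2$ in
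place of $\lambda_j$. We say that the method has \emph{order} $p\ge1$ if, for
small analytic data, this composition has the same Taylor polynomial of degree
$p$ in $\tau$ as the exact solution. This is the content of the classical order
conditions \cite{HLW,Th}. Lie--Trotter splitting has $p=1$ and Strang splitting
has $p=2$.

We fix $d\ge2$ and $k\in\Z^d$ such that $|k_1|,\dots,|k_d|$ are pairwise
distinct, and we put $\kappa:=\max_i|k_i|$. We look for solutions of size
$\sqrt\delta$ in which mainly the modes $k_1,\dots,k_d$ are excited. For
$\xi\in\Xi:=[1,2]^d$ define
\begin{equation}\label{omega}
U^0_\xi(\varphi):=\sum_{i=1}^d\sqrt{\xi_i}\,e^{\iu\varphi_i},\qquad
\hat\omega_i(\xi):=g_1(2|\xi|_1-\xi_i),\qquad
\omega_i(\xi):=k_i^2+\delta\hat\omega_i(\xi).
\end{equation}
Functions $U=\sum_{l\in\Z^d}U_le^{\iu l\cdot\varphi}$ on $\T^d$ are measured in
the norms $\|U\|_\sigma:=\sum_l|U_l|e^{\sigma|l|}$.

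A time step $\tau$ cannot distinguish frequencies which differ by $2\pi/\tau$,
and this creates resonances that \eqref{NLS} does not have. We control them as
follows. An \emph{$L$-pair} is a choice of $j,j'\in\Z_K$ and of a sign $\pm$
with $|j\pm j'|_K\le L$. Put
$\mathrm d_\tau(y):=\min_{m\in\Z\setminus\{0\}}|y-2\pi m/\tau|$.

\begin{definition}\label{def:adm}
Let $0<\tau\le1$ and $K\ge20\kappa^2$. We call $(\tau,K)$
\emph{$\alpha$-admissible} if
\begin{itemize}
\item[(A1)] $\mathrm d_\tau(\lambda_j\pm\lambda_{j'}+y)\ge\alpha$ for every
$2\kappa^2$-pair and every integer $y$ with $|y|\le2\kappa^2$;
\item[(A2)] for every integer $L\ge1$, at most $L^4/\alpha$ of the $L$-pairs
satisfy $\mathrm d_\tau(\lambda_j\pm\lambda_{j'})\le L$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:adm}
Let $0<\alpha\le1/96$ and $K\ge20\kappa^2$.
\begin{itemize}
\item[(i)] If $0<\tau K^2\le12$, then $(\tau,K)$ is $\alpha$-admissible.
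\item[(ii)] For $0<\tau_0\le1$, the steps $\tau\in[\tau_0/2,\tau_0]$ for which
$(\tau,K)$ is not $\alpha$-admissible have relative measure at most
$140\kappa^4\alpha\,\tau_0K$.
\end{itemize}
\end{proposition}

Thus, given any bound on $\tau K$, a single $\alpha$ makes an arbitrarily large
proportion of the steps admissible.

\begin{theorem}\label{thm:main}
Fix $g$, $k$, a method of order $p$ and $\alpha\in(0,1/96]$. There exist
$\delta_*,C,\varsigma>0$ such that the following holds for every
$\delta\in(0,\delta_*)$.
\begin{itemize}
\item[(a)] There is a Borel set $\Pi\subset\Xi$ with
$|\Xi\setminus\Pi|\le C\delta^\varsigma$ and, for each $\xi\in\Pi$, a function
$U_\xi$ with $\|U_\xi-U^0_\xi\|_1\le C\delta^{3/4}$, such that
\[
u_\xi(t,x):=\sqrt\delta\,U_\xi\big(xk-t\,\omega(\xi)\big)
\]
solves \eqref{NLS}.
\item[(b)] For every $\alpha$-admissible $(\tau,K)$ there is a Borel set
$\Pi(\tau,K)\subset\Pi$ with $|\Xi\setminus\Pi(\tau,K)|\le C\delta^\varsigma$
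and, for each $\xi\in\Pi(\tau,K)$, a function $W_\xi$ with
$\|W_\xi-U^0_\xi\|_1\le C\delta^{3/4}$, such that
\[
u^n_\xi(x):=\sqrt\delta\,W_\xi\big(xk-n\tau\,\omega(\xi)\big),\qquad n\in\Z,\ x\in\T_K,
\]
solves \eqref{scheme}. Moreover
\begin{equation}\label{main}
\sup_{n\in\Z}\ \max_{x\in\T_K}|u^n_\xi(x)-u_\xi(n\tau,x)|
\le\sqrt\delta\,\|W_\xi-U_\xi\|_1\le C\big(\tau^p+e^{-K/(2\kappa)}\big).
\end{equation}
\end{itemize}
\end{theorem}

The datum $u^0_\xi$ is a small modification of $u_\xi(0,\cdot)$. For the
unmodified datum we have the following bound, in the norm
$\|u\|_{\ell^2}^2:=K^{-1}\sum_{x\in\T_K}|u(x)|^2$.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}(b), let $v^n$ solve \eqref{scheme} with
$v^0=u_\xi(0,\cdot)|_{\T_K}$. Then
\[
\|v^n-u_\xi(n\tau,\cdot)\|_{\ell^2}\le
C(1+\delta n\tau)\big(\tau^p+e^{-K/(2\kappa)}\big)\qquad\forall\,n\ge0 .
\]
\end{corollary}

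\subsection{Bounds for all times: the role of the frequencies}

Estimate \eqref{main} requires the two solutions to have exactly the same
frequencies. Indeed, let $\xi'\in\Pi(\tau,K)$ and $\xi\in\Pi$ be different. Then
$\omega_i(\xi')\ne\omega_i(\xi)$ for some $i$, and
$\cos\big(n\tau(\omega_i(\xi')-\omega_i(\xi))\big)\le0$ for some $n$. Comparing
the coefficients of $e^{\iu k_ix}$ gives
\[
\sup_n\|u^n_{\xi'}-u_\xi(n\tau,\cdot)\|_{\ell^2}\ge\sqrt\delta,
\]
however close $\xi'$ is to $\xi$ and however fine the discretization is. A
discretization in general shifts the frequencies by $O(\tau^p)$. Since the
nonlinear frequencies depend on the amplitudes in an invertible way, a small
change of the amplitudes cancels this shift.

\subsection{Discussions}

On bounded time intervals the convergence of \eqref{scheme} is classical
\cite{Lu,Th}, with constants that in general grow exponentially with time. Bao,
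Cai and Feng \cite{BCF} obtained improved bounds for small data up to times of
order $1/\delta$. Normal forms, modulated Fourier expansions and modified
energies give approximate conservation laws over much longer, but finite, times
\cite{FGP,GL,FG}. They also give long time orbital stability of discrete plane
waves \cite{FGL} and ground states \cite{BFG}. Linear error growth along
solitary waves was studied by Dur\'an and Sanz-Serna \cite{DS}. Error bounds
which are uniform in time were proved by Carles and Su \cite{CS} on the whole
space, for solutions that scatter. No such decay is available on the circle.

In finite dimension the corresponding questions have been answered. Shang
\cite{Sh} proved that symplectic integrators possess KAM tori, and linear error
growth on such tori goes back to Calvo and Hairer \cite{CH}; see
\cite[Ch.~X]{HLW}. The thresholds in these results depend on the dimension and
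on the largest frequency, so they give no information as $K\to\infty$. To our
knowledge it was open whether the KAM tori of a nonlinear Hamiltonian PDE survive
a full discretization uniformly in the mesh. Theorem \ref{thm:main}(b) answers
this for \eqref{NLS}. Part (a) is essentially known \cite{KP,GY}, and we recover
it here as a limit of part (b).

The guiding idea is due to Bambusi, Belloni and Giuliani \cite{BBG}, who used it
for the non relativistic limit of the Klein--Gordon equation; see also
\cite{Bel}. They make the KAM construction uniform in the singular parameter,
control the new resonances by the conservation of momentum, and compare tori with
equal frequencies. Here the singular parameters are $1/\tau$ and $K$, and there
are three differences. The dynamics is a map, and when $\tau K\simeq1$ the phases
$\tau\lambda_j$ wind around the circle about $K$ times, so we cannot use a
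modified Hamiltonian. Momentum is conserved only modulo $K$. Finally, we compare
the two tori by an a posteriori estimate instead of following two iterations side
by side. Our Newton scheme corrects a torus and a Floquet frame together, in the
spirit of Moser \cite{Mo} and of the parameterization method \cite{LGJV,LV}. The
normal form of Section \ref{sec:nf} is a discrete version of the one in
\cite{KP}.

The constant $12$ in Proposition \ref{prop:adm} stands for any number below
$4\pi$, the value at which the numerical instabilities of Weideman and Herbst
\cite{WH} can first appear. The results are limited to one space dimension and
small amplitudes. The set $\Pi(\tau,K)$ depends on the discretization, and we do
not obtain a uniform threshold when $\tau K\to\infty$.

\medskip
\noindent\textbf{Notations:} The constants $C,c>0$, and those implied by
$O(\cdot)$, depend only on $g,k,\alpha$ and the method. They never depend on
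$\delta,\tau,K,\xi$. Throughout, $\delta$ is small in terms of the same data,
and $(\tau,K)$ is $\alpha$-admissible except in Section \ref{sec:steps}. We write
$|l|=|l|_1=\sum|l_i|$ and $\partial_i=\partial_{\varphi_i}$, and $\av{\cdot}$ is
the mean over $\varphi\in\T^d$. We set
\[
h:=\delta\tau,\qquad G(y):=g(\delta y)/\delta=g_1y+O(\delta).
\]
The last estimate holds on any fixed complex disc.

\section{Structure of the scheme}

\subsection{The phase space}

We divide $u$ by $\sqrt\delta$ and treat $u$ and $v=\bar u$ as independent
variables. Let $\cH$ be the space of functions $(u,v):\T_K\to\C^2$, with the
orthonormal basis
\[
\be_{(+,j)}:=(e^{\iu jx},0),\qquad\be_{(-,j)}:=(0,e^{-\iu jx}),\qquad j\in\Z_K .
\]
To an index $a=(s,j)$ we attach the sign $s_a:=s$, the frequency
$\Lambda_a:=s\lambda_j$ and the \emph{charge} $\chi(a):=(s,sj)\in\Z\times\Z_K$.
We put $\bar a:=(-s,j)$ and $\Lambda:=\operatorname{diag}(\Lambda_a)$. Let
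\[
\mathcal N_t(u,v):=\big(e^{-\iu tG(uv)}u,\ e^{\iu tG(uv)}v\big),\qquad
\mathsf c_m:=\mathsf a_1+\dots+\mathsf a_{m-1}.
\]
One step of \eqref{scheme} is the map $e^{-\iu\tau\Lambda}\circ\Psi$, where
\begin{equation}\label{Psi}
\Psi:=\Psi_M\circ\dots\circ\Psi_1=:\mathrm{id}+hf,\qquad
\Psi_m:=e^{\iu\mathsf c_m\tau\Lambda}\circ\mathcal N_{\mathsf b_mh}\circ
e^{-\iu\mathsf c_m\tau\Lambda}.
\end{equation}

Floquet coordinates live in a second space $\cH'$ of the same dimension. Its
orthonormal basis $\be_a$ is labelled by the \emph{normal} indices $(s,j)$ with
$j\notin\{k_1,\dots,k_d\}$, and by $2d$ \emph{tangential} indices
$\theta_1,\dots,\theta_d,I_1,\dots,I_d$. For a tangential index we set $s_a=0$,
$\Lambda_a=0$, $\chi(a)=0$ and $\bar a=a$.

\subsection{Symmetries}

For $l\in\Z^d$ let $\chi(l):=(\sum_il_i,\,k\cdot l)\in\Z\times\Z_K$. Let
$Z(\varphi)=\sum_lZ(l)e^{\iu l\cdot\varphi}$ be a function whose values are
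matrices between any two of the spaces $\cH,\cH'$. We call $Z$ \emph{covariant}
if
\begin{equation}\label{rule}
Z_{ab}(l)=0\qquad\text{unless}\qquad\chi(a)-\chi(b)=\chi(l).
\end{equation}
This expresses the invariance under gauge transformations and grid translations.
A vector is regarded as a matrix with a single column, of index $\theta_1$. We
call $Z$ \emph{real} if, for $\varphi\in\T^d$, it commutes with the antilinear
involution defined by $\be_a\mapsto\be_{\bar a}$.

Our functions depend on $\xi$ in a closed set $\Pi\subset\Xi$, and we put
\[
\|Z\|_\sigma:=\sum_le^{\sigma|l|}\Big(\sup_\Pi\|Z(l)\|+\operatorname{Lip}_\Pi Z(l)\Big),
\]
where $\|\cdot\|$ is the operator norm. When $\xi$ is fixed we take
$\Pi=\{\xi\}$. This norm is submultiplicative, and products and inverses of
covariant functions are covariant. Each row and each column of a covariant $Z(l)$
has at most $2d$ nonzero entries, so
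\begin{equation}\label{entries}
\max_{a,b}|Z_{ab}(l)|\le\|Z(l)\|\le2d\max_{a,b}|Z_{ab}(l)|.
\end{equation}
A constant covariant matrix on $\cH'$ consists of a tangential block and a
diagonal normal part. We define
\[
Z^\sharp(\varphi):=e^{\iu\tau\Lambda}Z(\varphi-\tau\omega)e^{-\iu\tau\Lambda},
\qquad\text{that is,}\qquad
Z^\sharp_{ab}(l)=e^{\iu\tau(\Lambda_a-\Lambda_b-\omega\cdot l)}Z_{ab}(l).
\]
This operation is multiplicative, commutes with $\partial_i$ and preserves
reality. It is an isometry for fixed $\xi$. In the Lipschitz norms it satisfies
$\|Z^\sharp\|_{\sigma-\varrho}\le C\varrho^{-1}\|Z\|_\sigma$ for $0<\varrho<1$.

The covariant vectors in $\cH$ are the functions
\begin{equation}\label{hull}
w(\varphi)=\big(x\mapsto(U,V)(\varphi+xk)\big),
\end{equation}
where $U_l=0$ unless $\sum l_i=1$, and $V_l=0$ unless $\sum l_i=-1$. We have
$\|w\|_\sigma=\|U\|_\sigma+\|V\|_\sigma$, and $w$ is real if and only if
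$V=\bar U$. Finally, let
\[
f_3(u,v):=-\iu g_1(u^2v,-uv^2),\qquad
f_*(w):=\sum_m\mathsf b_me^{\iu\mathsf c_m\tau\Lambda}f_3(e^{-\iu\mathsf c_m\tau\Lambda}w).
\]

\begin{lemma}\label{lem:f}
Let $0\le\sigma\le5$, and let $w,y$ be covariant vectors in a fixed ball of the
norm $\|\cdot\|_\sigma$. Then $f(w)$ and $f'(w)$ are covariant and bounded in
this norm, and they are real if $w$ is real. Moreover
\begin{gather*}
\|f(w+y)-f(w)-f'(w)y\|_\sigma\le C\|y\|_\sigma^2,\qquad
\|f'(w+y)-f'(w)\|_\sigma\le C\|y\|_\sigma,\\
\|f(w)-f_*(w)\|_\sigma+\|f'(w)-f_*'(w)\|_\sigma\le C\delta .
\end{gather*}
\end{lemma}

\begin{proof}
The map $h^{-1}(\mathcal N_{\mathsf b_mh}-\mathrm{id})$ is given pointwise by a
gauge covariant power series in $(u,v)$, which equals $\mathsf b_mf_3+O(\delta)$
on any fixed bidisc. On vectors \eqref{hull} it acts by substitution of $(U,V)$,
and $\|\cdot\|_\sigma$ is a Banach algebra norm on scalar functions. Its
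derivative is the multiplication by a $2\times2$ matrix of power series in
$(U,V)(\varphi+xk)$. The $l$-th Fourier coefficient of this operator is a
constant matrix times the unitary factor $e^{\iu(k\cdot l)x}$. This gives
\eqref{rule} and the estimates for a single nonlinear substep. The matrices
$e^{\iu\mathsf c_m\tau\Lambda}$ are real, covariant, unitary and independent of
$\xi$, so the same estimates hold for $f_m:=h^{-1}(\Psi_m-\mathrm{id})$. We
conclude by the chain rule, since
$f=\sum_mf_m\circ\Psi_{m-1}\circ\dots\circ\Psi_1$ and
$\Psi_m=\mathrm{id}+O(\delta)$.
\end{proof}

\subsection{The invariance equations}

\begin{definition}
A \emph{triple} $(w,P,B)$ consists of real covariant functions $w$, with values
in $\cH$, $P:\cH'\to\cH$ and $B:\cH'\to\cH'$, such that $B$ is independent of
$\varphi$ and
\[
P\be_{\theta_i}=\partial_iw,\qquad B\be_{\theta_i}=0,\qquad
B\be_{I_i}=\sum_{i'}T_{i'i}\be_{\theta_{i'}},\qquad
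B\be_a=\beta_a\be_a\quad(a\text{ normal}).
\]
We put $\beta_a:=0$ for tangential $a$. The \emph{errors} of the triple are
\begin{equation}\label{errors}
E(w):=\frac{w^\sharp-\Psi(w)}h,\qquad
R(w,P,B):=\frac{P^\sharp(1+hB)-\Psi'(w)P}h .
\end{equation}
The distance between two triples is the sum of the norms of the three
differences.
\end{definition}

The equations $E=0$ and $R=0$ read
\begin{equation}\label{floquet}
\begin{aligned}
e^{-\iu\tau\Lambda}\Psi(w(\varphi))&=w(\varphi-\tau\omega),\\
e^{-\iu\tau\Lambda}\Psi'(w(\varphi))P(\varphi)&=P(\varphi-\tau\omega)\,e^{-\iu\tau\Lambda}(1+hB).
\end{aligned}
\end{equation}
They say that $w$ is an invariant torus and that $P$ reduces the linearized
scheme to constant coefficients. For every triple,
\begin{equation}\label{tangent}
R\be_{\theta_i}=\partial_iE .
\end{equation}

Consider the symplectic form
$\Omega\big((u,v),(u',v')\big):=\frac\iu K\sum_{x\in\T_K}(uv'-vu')$.

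\begin{lemma}\label{lem:sympl}
The operators $e^{\iu t\Lambda}$ and $\Psi'(w)$ preserve $\Omega$. For covariant
vectors $w,y$ we have $\av{\Omega(w^\sharp,y^\sharp)}=\av{\Omega(w,y)}$ and
\begin{equation}\label{exact}
\av{\Omega(\partial_iw,\partial_{i'}w)}=0,\qquad
2\av{\Omega(\partial_iw^\sharp,E(w))}=h\av{\Omega(\partial_iE(w),E(w))}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda_{\bar a}=-\Lambda_a$, and $\mathcal N_t$ preserves $du\wedge dv$
at each grid point. This gives the first assertions. The quantity
$\av{\Omega(\partial_iw,\partial_{i'}w)}=-\av{\Omega(w,\partial_i\partial_{i'}w)}$
is both symmetric and antisymmetric in $i,i'$, so it vanishes.

Replacing $w$ by $\mathcal N_t(w)$ changes $\Omega(\partial_iw,w)$ by
$\frac{2t}K\sum_xuv\,\partial_i\big(G(uv)\big)$, which has zero mean. Hence
\[
\av{\Omega(\partial_i\Psi(w),\Psi(w))}=\av{\Omega(\partial_iw,w)}
=\av{\Omega(\partial_iw^\sharp,w^\sharp)}.
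\]
Inserting $\Psi(w)=w^\sharp-hE(w)$ and integrating by parts gives the second
identity in \eqref{exact}.
\end{proof}

\section{Normal form}\label{sec:nf}

We construct a triple whose errors are $O(\delta)$. Let $w_0$ correspond to
$(U^0_\xi,\bar U^0_\xi)$ through \eqref{hull}, and define
\begin{gather*}
P_0\be_{\theta_i}:=\partial_iw_0,\qquad P_0\be_{I_i}:=\partial_{\xi_i}w_0,\qquad
P_0\be_a:=\be_a\quad(a\text{ normal}),\\
T^0_{i'i}:=-\partial_{\xi_i}\hat\omega_{i'},\qquad\beta^0_a:=-2\iu s_ag_1|\xi|_1 .
\end{gather*}
This gives a triple $(w_0,P_0,B_0)$ on $\Xi$. The matrix $P_0$ has a bounded
inverse. The matrix $T^0$ is invertible, because the eigenvalues of $-T^0/g_1$
are $2d-1$ and $-1$. We also need the $d\times d$ matrix
\[
\Gamma(P)_{ii'}:=\av{\Omega(P\be_{\theta_i},P\be_{I_{i'}})},\qquad\text{for which}\qquad
\Gamma(P_0)=-\mathrm{Id}.
\]

\begin{lemma}\label{lem:res}
For $j\in\Z_K$ and $1\le i,i'\le d$,
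\begin{align*}
\lambda_{j+k_i-k_{i'}}-\lambda_j-k_i^2+k_{i'}^2=0&\iff i=i'\ \text{ or }\ j=k_{i'},\\
\lambda_{k_i+k_{i'}-j}+\lambda_j-k_i^2-k_{i'}^2=0&\iff j\in\{k_i,k_{i'}\}.
\end{align*}
\end{lemma}

\begin{proof}
Take the representative with $|j|\le K/2$. If $|j|\le K/2-2\kappa$ there is no
aliasing, and the two expressions equal $2(k_i-k_{i'})(j-k_{i'})$ and
$2(j-k_i)(j-k_{i'})$.

Suppose that $|j|>K/2-2\kappa$, and recall that $K\ge20\kappa^2$. Then
$\lambda_j>2\kappa^2$, so the second expression is positive. The difference
$\lambda_{j+k_i-k_{i'}}-\lambda_j$ is either zero or larger than
$K-6\kappa>\kappa^2$ in modulus. So the first expression can vanish only if
$k_i^2=k_{i'}^2$, that is, if $i=i'$.
\end{proof}

\begin{theorem}\label{thm:nf}
There is a triple $(w_1,P_1,B_0)$ on $\Xi$ whose distance from $(w_0,P_0,B_0)$
and whose errors are $O(\delta)$ in the norm $\|\cdot\|_5$.
\end{theorem}

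\begin{proof}
Define the integers
\begin{equation}\label{nu}
\nu_{ab}(l):=\Lambda_a-\Lambda_b-\sum_ik_i^2l_i,
\end{equation}
and let $[Z]$ be the part of $Z$ formed by the entries with $\nu=0$. All the
entries of $w_0$ and $P_0$ have $\nu=0$. This has two consequences. First,
\begin{equation}\label{nf1}
\frac{w_0^\sharp-w_0}h=-\hat\omega\cdot\partial w_0+O(h),\qquad
\frac{P_0^\sharp-P_0}h=-\hat\omega\cdot\partial P_0+O(h).
\end{equation}
Second, the entries of $f_*(w_0)$ and $f_*'(w_0)P_0$ are those of $f_3(w_0)$ and
$f_3'(w_0)P_0$ multiplied by $\sum_m\mathsf b_me^{\iu\mathsf c_m\tau\nu}$. This
factor is bounded, and it equals $1$ when $\nu=0$.

We claim that
\begin{equation}\label{nf2}
[f_*(w_0)]=-\hat\omega\cdot\partial w_0,\qquad
[f_*'(w_0)P_0]=-\hat\omega\cdot\partial P_0+P_0B_0 .
\end{equation}
By the first line of Lemma \ref{lem:res}, with $j\in\{k_1,\dots,k_d\}$, the terms
of $|U^0_\xi|^2U^0_\xi$ with $\nu=0$ add up to
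$\sum_i(2|\xi|_1-\xi_i)\sqrt{\xi_i}e^{\iu\varphi_i}$. This is the first identity.
Its derivatives with respect to $\varphi_i$ and $\xi_i$ give the second identity
on the tangential columns. For a normal column $(+,j)$, the values of $\pm\nu$
are the two expressions of Lemma \ref{lem:res}. They vanish only in the first
case with $i=i'$, and these terms add up to $\beta^0_{(+,j)}\be_{(+,j)}$. The
columns $(-,j)$ follow by reality.

The remaining entries have $|l|\le3$. For them $\pm\nu$ is a nonzero integer of
the form appearing in (A1), so $\dist(\nu,\frac{2\pi}\tau\Z)\ge\alpha$. The
multiplier
\[
h^{-1}\big(e^{\iu\tau(\nu-\delta\hat\omega\cdot l)}-1\big)
\]
therefore has modulus at least $c/\delta$ and Lipschitz constant $O(1)$. By
\eqref{entries}, dividing by it gives real covariant solutions $y,Y=O(\delta)$ of
\[
\frac{y^\sharp-y}h=f_*(w_0)-[f_*(w_0)],\qquad
\frac{Y^\sharp-Y}h=f_*'(w_0)P_0-[f_*'(w_0)P_0].
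\]
They satisfy $Y\be_{\theta_i}=\partial_iy$. Put $w_1:=w_0+y$ and $P_1:=P_0+Y$. By
\eqref{nf1}, \eqref{nf2} and Lemma \ref{lem:f}, both errors are $O(\delta)$.
\end{proof}

We now fix $\eta>0$ so small that, for triples within distance $2\eta$ of
$(w_0,P_0,B_0)$ in $\|\cdot\|_\sigma$, $0\le\sigma\le5$, the matrices $P$, $T$
and $\Gamma(P)$ have uniformly bounded inverses. We also require
$\eta\le|g_1|/8$.

\section{The linearized equation}

Given $B$, define on covariant matrices $X:\cH'\to\cH'$ and on covariant vectors
$\zeta$ in $\cH'$
\[
\cL X:=\frac{X^\sharp(1+hB)-(1+hB)X}h,\qquad
\cL\zeta:=\frac{\zeta^\sharp-(1+hB)\zeta}h .
\]
Since $B\be_{\theta_i}=0$, the second operator is the first one restricted to a
column $\theta_i$. From \eqref{errors} we get
\begin{equation}\label{conj}
E'(w)P\zeta=P^\sharp\cL\zeta+R\zeta .
\end{equation}
The small divisors are
\[
D_{ab}(l):=h^{-1}\Big(e^{\iu\tau(\Lambda_a-\Lambda_b-\omega\cdot l)}(1+h\beta_b)-(1+h\beta_a)\Big).
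\]
For $0<\gamma<1$ we say that the \emph{Melnikov conditions} hold with constant
$\gamma$ if
\begin{equation}\label{mel}
|D_{ab}(l)|\ge\gamma|l|^{-d-5}\qquad\text{whenever }l\ne0\text{ and }\chi(a)-\chi(b)=\chi(l).
\end{equation}
Here $a$ and $b$ run over the indices of $\cH'$.

\begin{lemma}\label{lem:hom}
Assume that $\|B-B_0\|_0\le\eta$ and that \eqref{mel} holds on $\Pi$. Let $Z$ be
a covariant matrix or vector with $\av Z=0$. Then $\cL X=Z$ has a unique
covariant solution with $\av X=0$, and
\[
\|X\|_{\sigma-\varrho}\le C\gamma^{-4}\varrho^{-4d-21}\|Z\|_\sigma,\qquad0<\varrho<1 .
\]
If $Z$ is real, so is $X$. If $Z\be_{\theta_i}=0$, then $X\be_{\theta_i}=0$.
\end{lemma}

\begin{proof}
Fix $l\ne0$ and split $X(l)$ into blocks according to the charges of rows and
columns. Let $B_{\rm t}$ be the tangential part of $B$, so that $B_{\rm t}^2=0$.
On each block $\cL=D+J$, where $D=D_{ab}(l)$ is a scalar and
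\[
JX=e^{\iu\tau(\Lambda_a-\Lambda_b-\omega\cdot l)}XB_{\rm t}-B_{\rm t}X .
\]
We have $J^3=0$, so the inverse is $D^{-1}-D^{-2}J+D^{-3}J^2$. The operator $J$
is bounded. Since $\tau\omega$ has Lipschitz constant $O(h)$, both $D$ and $J$
have Lipschitz constant $O(|l|)$. The inverse and its Lipschitz constant are thus
at most $C\gamma^{-4}|l|^{4d+21}$, and \eqref{entries} gives the estimate. The
last two assertions follow from uniqueness.
\end{proof}

\section{Measure estimates}

\subsection{The time steps: proof of Proposition \ref{prop:adm}}\label{sec:steps}

(i) We have $|\lambda_j\pm\lambda_{j'}|\le K^2/2\le6/\tau$. Therefore
\[
\mathrm d_\tau(\lambda_j\pm\lambda_{j'})\ge\frac{2\pi-6}\tau>\frac{K^2}{48}\ge2\kappa^2+1,
\]
which gives (A1). The number in (A2) is zero if $L\le K^2/48$. Otherwise it is at
most $2K^2\le96L$.

(ii) For $y\in\R$ and $L>0$ we claim that
\begin{equation}\label{onestep}
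\big|\{\tau\in[\tau_0/2,\tau_0]:\mathrm d_\tau(y)\le L\}\big|\le\tau_0^2L .
\end{equation}
This is trivial if $\tau_0L\ge\pi$. Otherwise, such a $\tau$ satisfies
$|\tau y-2\pi m|\le\tau_0L<\pi$ for some $m\ne0$. Then $m$ has the sign of $y$
and $|m|\le\tau_0|y|/\pi$. Each $m$ contributes an interval of length at most
$2\tau_0L/|y|$, which proves \eqref{onestep}.

There are at most $6KL$ $L$-pairs for an integer $L\ge1$. By \eqref{onestep},
(A1) fails on a set of relative measure at most $120\kappa^4\alpha\tau_0K$. Also
by \eqref{onestep}, the average over $\tau$ of the number in (A2) is at most
$12\tau_0KL^2$. By Markov's inequality, (A2) fails on a set of relative measure
at most $12\alpha\tau_0K\sum_{L\ge1}L^{-2}\le20\alpha\tau_0K$. \qed

\subsection{The amplitudes}

\begin{lemma}\label{lem:meas}
Let $\Pi\subset\Xi$ be closed and let $\|B-B_0\|_0\le\eta$ on $\Pi$. Then the
subset of $\Pi$ on which \eqref{mel} fails has measure at most $C\gamma$.
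\end{lemma}

\begin{proof}
\emph{One divisor.} Write
\[
1+h\beta_a=\exp\big(-\iu h(2s_ag_1|\xi|_1+\tilde\beta_a)\big).
\]
The function $\tilde\beta_a$ and its Lipschitz constant are at most $\eta+Ch$. By
the selection rule, $\sum l_i=s_a-s_b$. Hence \eqref{omega} and \eqref{nu} give
\[
D_{ab}(l)=(1+h\beta_a)\frac{e^{\iu h\psi}-1}h,\qquad
\psi:=\frac{\nu_{ab}(l)}\delta+g_1\,l\cdot\xi+\tilde\beta_a-\tilde\beta_b .
\]
If \eqref{mel} fails for $(a,b,l)$, then
\begin{equation}\label{bad}
\dist\Big(\operatorname{Re}\psi,\frac{2\pi}h\Z\Big)\le C\gamma|l|^{-d-5}.
\end{equation}
Choose $i$ with $|l_i|\ge|l|/d$. Along lines parallel to the $i$-th axis, the
difference quotients of $\operatorname{Re}\psi$ on $\Pi$ are at least
$|g_1||l_i|/2$ in modulus. The range of $\operatorname{Re}\psi$ has diameter
$O(|l|)$, so only $O(|l|)$ points of $\frac{2\pi}h\Z$ are involved in
\eqref{bad}. By Fubini's theorem, \eqref{bad} defines a set of measure at most
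$C\gamma|l|^{-d-5}$.

\emph{Counting the divisors.} Fix $l\ne0$. By the selection rule, only $O(1)$
choices of $(a,b)$ contain a tangential index. All choices with $a=b$ give the
same function $\psi$, so they count once. It remains to consider distinct normal
indices $a=(s,j)$ and $b=(s',j')$. Let $\pm$ be the sign of $-ss'$. Then
\[
\Lambda_a-\Lambda_b=s(\lambda_j\pm\lambda_{j'}),\qquad|j\pm j'|_K\le\kappa|l| .
\]
Suppose that the set \eqref{bad} is not empty. Then, for an integer $L\le C|l|$
depending only on $l$, we have an $L$-pair with
\[
|\lambda_j\pm\lambda_{j'}-2\pi m/\tau|\le L\qquad\text{for some }m\in\Z .
\]
By (A2), at most $L^4/\alpha$ pairs have $m\ne0$. Let $m=0$. For the sign $+$ we
have $|j|_K,|j'|_K\le L$. For the sign $-$ we have $j\ne j'$, and there are two
cases. If $|j|_K\ne|j'|_K$, then
$|j|_K+|j'|_K\le|\lambda_j-\lambda_{j'}|\le L$. Otherwise $j'=-j$ and
$|2j|_K\le L$. In all these cases there are $O(L^2)$ pairs.

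For each $l$ there are thus at most $C|l|^4$ different nonempty sets \eqref{bad}.
Their total measure is at most $C\gamma\sum_{l\ne0}|l|^{-d-1}\le C\gamma$.
\end{proof}

\section{KAM theorem}

\subsection{The KAM step}

\begin{lemma}\label{lem:step}
There are $C_*>0$ and $q=q(d)\ge4$ with the following property. Let
$4\le\sigma\le5$ and $0<\varrho<1$. Let $(w,P,B)$ be a triple on $\Pi$, within
distance $\eta$ of $(w_0,P_0,B_0)$ in $\|\cdot\|_\sigma$, which satisfies
\eqref{mel} on $\Pi$. Assume that
\[
\|E\|_\sigma+\|R\|_\sigma\le\varepsilon,\qquad
\mu:=C_*(\gamma\varrho)^{-q}\varepsilon\le\eta .
\]
Then there is a triple $(w_+,P_+,B_+)$ on $\Pi$ which, in
$\|\cdot\|_{\sigma-\varrho}$, is within distance $\mu$ of $(w,P,B)$ and whose
errors have sum at most $\mu\varepsilon$.
\end{lemma}

\begin{proof}
We apply $\sharp$, $\partial_i$ and Lemma \ref{lem:hom} a fixed number of times,
each time giving up a fixed fraction of $\varrho$. We write $\sO(\varepsilon^n)$
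for a quantity whose norm, at the current width, is at most
$C(\gamma\varrho)^{-q'}\varepsilon^n$ for some $q'=q'(d)$. For $C_*$ and $q$
large, all the quantities $\sO(\varepsilon)$ below are at most $\mu$. The
operation $h^{-1}(Z^\sharp-Z)$ is never estimated directly. It enters only
through exact identities.

\emph{Step 1: the torus.} The mean of $(P^\sharp)^{-1}E$ has only tangential
components. Let $z$ be its part along $\be_{I_1},\dots,\be_{I_d}$. On constant
vectors $\cL=-B$, and $T$ is invertible. Together with Lemma \ref{lem:hom}, this
gives a real covariant $\zeta=\sO(\varepsilon)$ with
\[
\cL\zeta=-(P^\sharp)^{-1}E+z .
\]
Put $w_+:=w+P\zeta$ and $E_+:=E(w_+)$. By \eqref{conj} and Lemma \ref{lem:f},
\[
E_+=P^\sharp z+\sO(\varepsilon^2),\qquad z=\sO(\varepsilon).
\]
We apply the second identity of \eqref{exact} to $w_+$. Its right-hand side is
$\sO(\varepsilon^2)$. Since $w_+-w=\sO(\varepsilon)$, its left-hand side is
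\[
2\av{\Omega(\partial_iw^\sharp,P^\sharp z)}+\sO(\varepsilon^2)
=2(\Gamma(P)z)_i+\sO(\varepsilon^2).
\]
Hence $z=\sO(\varepsilon^2)$ and $E_+=\sO(\varepsilon^2)$.

\emph{Step 2: the frame.} Let $\bar P$ be obtained from $P$ by replacing the
columns $\partial_iw$ with $\partial_iw_+$, and let $\bar R:=R(w_+,\bar P,B)$.
Let $\mathsf p$ be the coordinate projection of $\cH'$ whose kernel is spanned by
$\be_{\theta_1},\dots,\be_{\theta_d}$. By \eqref{tangent},
$\bar R(1-\mathsf p)=\sO(\varepsilon^2)$. By \eqref{errors},
\[
\bar R\mathsf p=R\mathsf p+(\bar P-P)^\sharp B-\big(f'(w_+)-f'(w)\big)P\mathsf p=\sO(\varepsilon).
\]
Lemma \ref{lem:hom} gives real covariant $X,\hat B=\sO(\varepsilon)$, with
$\hat B$ constant, such that
\[
\cL X+\hat B=-(\bar P^\sharp)^{-1}\bar R\mathsf p,\qquad
X\be_{\theta_i}=\hat B\be_{\theta_i}=0 .
\]
Put $P_+:=\bar P(1+X)$ and $\tilde B:=B+\hat B$. Then
$P_+\be_{\theta_i}=\partial_iw_+$. Inserting
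$\Psi'(w_+)\bar P=\bar P^\sharp(1+hB)-h\bar R$ in \eqref{errors}, we find
\begin{align*}
\tilde R:=R(w_+,P_+,\tilde B)
&=\bar P^\sharp\big(\cL X+\hat B+X^\sharp\hat B\big)+\bar R(1+X)\\
&=\bar R(1-\mathsf p)+\bar P^\sharp X^\sharp\hat B+\bar RX=\sO(\varepsilon^2).
\end{align*}

\emph{Step 3: the form of $B$.} The matrix $\tilde B$ has the form required of a
triple, except for the block $Q$ of $\hat B$ whose rows and columns are indexed
by $I_1,\dots,I_d$. The operator $\Psi'(w_+)$ preserves $\Omega$, and
$\Psi'(w_+)P_+=P_+^\sharp(1+h\tilde B)-h\tilde R$. Therefore
\[
\Gamma(P_+)_{ii'}=\av{\Omega\big(P_+^\sharp\be_{\theta_i},\,P_+^\sharp(1+h\tilde B)\be_{I_{i'}}\big)}
+h\,\sO(\varepsilon^2).
\]
The components of $\tilde B\be_{I_{i'}}$ along the $\be_{\theta}$ do not
contribute, by the first identity of \eqref{exact}. The mean on the right is thus
$\big(\Gamma(P_+)(1+hQ)\big)_{ii'}$, and it follows that
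$Q=\sO(\varepsilon^2)$. Let $B_+$ be $\tilde B$ with the block $Q$ removed. This
changes $\tilde R$ by $-P_+^\sharp Q=\sO(\varepsilon^2)$, and $(w_+,P_+,B_+)$ is
the required triple.
\end{proof}

\subsection{The iteration}

From now on we set
\[
\varsigma:=\frac1{4q},\qquad\gamma:=\delta^\varsigma,\qquad\text{so that}\qquad
\gamma^{-q}=\delta^{-1/4}.
\]

\begin{theorem}\label{thm:kam}
There are a closed set $\Pi_\infty(\tau,K)\subset\Xi$, whose complement has
measure at most $C\gamma$, and a triple $(w,P,B)$ on it with $E=0$ and $R=0$.
This triple is within distance $C\delta^{3/4}$ of $(w_0,P_0,B_0)$ in
$\|\cdot\|_4$. It satisfies \eqref{mel}, and $|1+h\beta_a|=1$ for all $a$.
\end{theorem}

\begin{proof}
We start from the triple of Theorem \ref{thm:nf}, with $\Pi_0:=\Xi$,
$\sigma_0:=5$ and $\varepsilon_0:=C\delta$. For $m\ge0$ put
\begin{gather*}
\gamma_m:=2^{-m}\gamma,\qquad\varrho_m:=2^{-m-1},\qquad\sigma_{m+1}:=\sigma_m-\varrho_m,\\
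\mu_m:=C_*(\gamma_m\varrho_m)^{-q}\varepsilon_m,\qquad\varepsilon_{m+1}:=\mu_m\varepsilon_m .
\end{gather*}
Then $\mu_0\le C\delta^{3/4}$ and $\mu_{m+1}=4^q\mu_m^2$. Hence
$\sum_m\mu_m\le2\mu_0$ and $\varepsilon_m\to0$.

Suppose that the $m$-th triple is defined on $\Pi_m$. Let $\Pi_{m+1}$ be the
closed subset on which it satisfies \eqref{mel} with constant $\gamma_m$. Lemma
\ref{lem:step} produces the next triple on $\Pi_{m+1}$. All the triples stay
within distance $C\delta+2\mu_0\le\eta$ of $(w_0,P_0,B_0)$, so the induction
continues. By Lemma \ref{lem:meas}, $|\Pi_m\setminus\Pi_{m+1}|\le C\gamma_m$.

On $\bigcap_m\Pi_m$ the triples converge in $\|\cdot\|_4$ to a triple with zero
errors. We let $\Pi_\infty(\tau,K)$ be the subset on which the limit satisfies
\eqref{mel} with constant $\gamma$. By Lemma \ref{lem:meas} this removes a
further set of measure $O(\gamma)$.

Finally, let $a$ be normal. Reality gives $\beta_{\bar a}=\overline{\beta_a}$.
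Since $\Psi'(w)$ preserves $\Omega$, \eqref{floquet} implies
\[
\av{\Omega(P\be_a,P\be_{\bar a})}=|1+h\beta_a|^2\,\av{\Omega(P\be_a,P\be_{\bar a})}.
\]
This mean is $\pm\iu+O(\delta^{3/4})\ne0$, so $|1+h\beta_a|=1$.
\end{proof}

\section{Proof of main results}

In this section $\xi$ is fixed, and we abbreviate $e_K:=e^{-K/(2\kappa)}$.

\subsection{Consistency}

The function $\sqrt\delta\,W(xk-t\omega)$ solves \eqref{NLS} if $\cF(W)=0$, where
\[
\cF(W)_l:=\big((k\cdot l)^2-\omega\cdot l\big)W_l+\delta\big(G(|W|^2)W\big)_l .
\]

\begin{lemma}\label{lem:cons}
Let $w$ correspond to $(W,\bar W)$ through \eqref{hull}, with
$\|W-U^0_\xi\|_4\le C\delta^{3/4}$.
\begin{itemize}
\item[(i)] If $E(w)=0$, then $\|\cF(W)\|_2\le C(\tau+e_K)$.
\item[(ii)] If $\cF(W)=0$, then $\|E(w)\|_2\le C\delta^{-1/4}(\tau^p+e_K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Through \eqref{hull}, the operator $e^{\iu t\Lambda}$ multiplies $W_l$ by
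$e^{\iu t\lambda_{k\cdot l}}$. Let $\Delta^K$ be the first component of
$hE(w)=w^\sharp-\Psi(w)$, so that $h\|E(w)\|_2=2\|\Delta^K\|_2$. Let $\Delta(t)$
be the same expression with step $t\in[0,1]$ and with $(k\cdot l)^2$ in place of
$\lambda_{k\cdot l}$. It has the form
\begin{equation}\label{Delta}
\Delta(t)_l=e^{\iu t((k\cdot l)^2-\omega\cdot l)}W_l-W_l-\delta t\,F(t)_l,
\qquad F(0)=-\iu G(|W|^2)W .
\end{equation}
Here $F(t)$ is built from the multipliers $e^{\pm\iu\mathsf c_mt(k\cdot l)^2}$
and from power series, as in Lemma \ref{lem:f}. A derivative in $t$ costs at most
a factor $C(1+|l|)^2$, which is absorbed by a reduction of the width. So $F$ and
$\Delta$ have $t$-derivatives of order at most $p+1$ bounded in $\|\cdot\|_2$.

The symbols $\lambda_{k\cdot l}$ and $(k\cdot l)^2$ agree unless
$|l|>K/(2\kappa)$, and they differ by at most $C|l|^2$. On functions bounded in
$\|\cdot\|_4$, exchanging them in a multiplier therefore causes an error
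$O(\tau e_K)$ in $\|\cdot\|_2$. In the first term of \eqref{Delta} only the
coefficients of $W-U^0_\xi$ are affected, and the last term carries a factor
$\delta$. Hence
\begin{equation}\label{alias}
\|\Delta^K-\Delta(\tau)\|_2\le C\delta^{3/4}\tau e_K .
\end{equation}
Since $\Delta(0)=0$ and $\Delta'(0)=\iu\cF(W)$, Taylor's formula and
\eqref{alias} give (i).

Assume now that $\cF(W)=0$. For every $\varphi\in\T^d$, the function
$\sqrt\delta\,W(\varphi+xk-t\omega)$ solves \eqref{NLS}. The local error of the
splitting on $\T$ for this solution is $\sqrt\delta\,\Delta(t)(\varphi+xk)$, up to
the action of the free Schr\"odinger group. The method has order $p$, so the
derivatives of $\Delta$ of order at most $p$ vanish at $t=0$. Moreover
$((k\cdot l)^2-\omega\cdot l)W_l=-\delta(G(|W|^2)W)_l$, so \eqref{Delta} shows
that the derivative of order $p+1$ is $O(\delta)$. Thus
$\|\Delta(\tau)\|_2\le C\delta\tau^{p+1}$, and \eqref{alias} gives (ii).
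\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Proof of (a).} By Proposition \ref{prop:adm}, $(K^{-2},K)$ is admissible
for all $K\ge20\kappa^2$. Let $\Pi$ be the set of $\xi$ which belong to
$\Pi_\infty(K^{-2},K)$ for infinitely many $K$. By Fatou's lemma,
$|\Xi\setminus\Pi|\le C\gamma$.

For $\xi\in\Pi$, Theorem \ref{thm:kam} gives infinitely many functions $W^K$ with
$\|W^K-U^0_\xi\|_4\le C\delta^{3/4}$. A subsequence converges in $\|\cdot\|_3$ to
a function $U_\xi$, which satisfies the same bound. The map $\cF$ is continuous
from $\|\cdot\|_3$ to $\|\cdot\|_2$, so Lemma \ref{lem:cons}(i) gives
$\cF(U_\xi)=0$.

\smallskip
\emph{Proof of (b).} Put $\Pi(\tau,K):=\Pi\cap\Pi_\infty(\tau,K)$ and fix $\xi$
in this set. Let $(w,P,B)$ be the triple of Theorem \ref{thm:kam}, and let
$\tilde w$ correspond to $(U_\xi,\bar U_\xi)$ through \eqref{hull}.

We first align the phases. For a covariant vector $y$, let $\pi_i(y)$ be the
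coefficient of $e^{\iu\varphi_i}$ in its component $(+,k_i)$. Both $\pi_i(w)$ and
$\pi_i(\tilde w)$ equal $\sqrt{\xi_i}+O(\delta^{3/4})$. After translating
$\varphi$ by $O(\delta^{3/4})$ in $w$ and $P$, they have the same argument for
every $i$. The translation preserves \eqref{floquet} and the bounds on $P$ and
$P^{-1}$. Let $(W_\xi,\bar W_\xi)$ correspond to the translated $w$. By
\eqref{floquet}, $u^n_\xi$ solves \eqref{scheme}.

Put $y:=\tilde w-w=P\zeta$. Then $y$ and $\zeta$ are real, and
$\|y\|_3\le C\delta^{3/4}$. Since $E(w)=0$ and $R=0$, \eqref{conj} and Lemma
\ref{lem:f} give
\[
\|\cL\zeta\|_2\le C\big(\|E(\tilde w)\|_2+\|y\|_2^2\big).
\]
Write $\zeta=\sum_it_i\be_{\theta_i}+\zeta'$, where $t_i\in\R$ and $\av{\zeta'}$
has no components along the $\be_\theta$. Lemma \ref{lem:hom} bounds the nonzero
Fourier modes of $\zeta'$. Its mean is bounded through
$\av{\cL\zeta}=-B\av{\zeta'}$ and the invertibility of $T$. Hence
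\[
\|\zeta'\|_1\le C\gamma^{-4}\|\cL\zeta\|_2 .
\]
The functionals $\ell_i:=\operatorname{Im}\big(\pi_i(\cdot)/\pi_i(w)\big)$ vanish
on $y$, by the choice of the phases. Also $\ell_i(\partial_{i'}w)$ is $1$ for
$i=i'$ and $0$ otherwise. So $t_i=-\ell_i(P\zeta')$, and we obtain
\[
\|y\|_1\le C\delta^{-1/4}\big(\|E(\tilde w)\|_2+\|y\|_2^2\big).
\]
By the Cauchy--Schwarz inequality,
$\|y\|_2^2\le\|y\|_1\|y\|_3\le C\delta^{3/4}\|y\|_1$. The quadratic term can thus
be absorbed in the left-hand side. Lemma \ref{lem:cons}(ii) then yields
\begin{equation}\label{final}
\|y\|_1\le C\delta^{-1/2}(\tau^p+e_K),
\end{equation}
which implies \eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Let $\epsilon$ be the right-hand side of \eqref{final}. On $\cH$ and $\cH'$ we
now use the $\ell^1$ norm $|\cdot|$ of the coordinates, which dominates the
Hilbert norm. The operators $e^{\iu t\Lambda}$ are isometries for it, and on
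scalar grid functions it is an algebra norm. As in Lemma \ref{lem:f}, the
quadratic Taylor remainder of $\Psi$ at $w(\vartheta)$ is therefore
$O(h|\cdot|^2)$. By \eqref{entries}, $w$, $P$, $P^{-1}$ and their first two
derivatives are uniformly bounded in this norm.

Identify $t\in\R^d$ with $\sum t_i\be_{\theta_i}$, and let $\zeta$ be real with
$\mathsf p\zeta=\zeta$. For $\vartheta\in\T^d$ consider the map
\begin{equation}\label{chart}
t+\zeta\longmapsto
P(\vartheta)^{-1}\big(w(\vartheta+t)+P(\vartheta+t)\zeta-w(\vartheta)\big)
=t+\zeta+O\big(|t|(|t|+|\zeta|)\big).
\end{equation}
By the inverse function theorem, it is invertible on a ball of fixed radius.

Let $z^n:=\delta^{-1/2}(v^n,\bar v^n)$. We have $z^0=\tilde w(0)$, so
$|z^0-w(0)|\le\epsilon$. If $\epsilon\le c$, then \eqref{chart} allows us to
write, for $n=0$,
\[
z^n=w(\vartheta_n)+P(\vartheta_n)\zeta^n,\qquad\mathsf p\zeta^n=\zeta^n,
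\]
with $|\vartheta_0|+|\zeta^0|\le C\epsilon$. Suppose that this representation
holds at time $n$ with $|\zeta^n|\le c$, and put
$\vartheta:=\vartheta_n-\tau\omega$. By \eqref{floquet},
\[
P(\vartheta)^{-1}\big(z^{n+1}-w(\vartheta)\big)
=e^{-\iu\tau\Lambda}(1+hB)\zeta^n+O(h|\zeta^n|^2).
\]
The components of the right-hand side along the $\be_\theta$ are
$O(h|\zeta^n|)$. Since $|1+h\beta_a|=1$, the vector
$\mathsf p\,e^{-\iu\tau\Lambda}(1+hB)\zeta^n$ has norm $|\zeta^n|$. Inverting
\eqref{chart}, we get the representation at time $n+1$, with
\[
|\vartheta_{n+1}-\vartheta_n+\tau\omega|\le Ch|\zeta^n|,\qquad
|\zeta^{n+1}|\le|\zeta^n|+Ch|\zeta^n|^2 .
\]
By induction, $|\zeta^n|\le C\epsilon$ and
$|\vartheta_n+n\tau\omega|\le C(1+nh)\epsilon$ as long as $(1+nh)\epsilon\le c$.
For these $n$, using \eqref{final} once more, we obtain
\[
|z^n-\tilde w(-n\tau\omega)|\le C(1+nh)\epsilon,
\]
which is the claimed bound after multiplication by $\sqrt\delta$.

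For the remaining $n$ we use that \eqref{scheme} conserves the $\ell^2$ norm.
This gives
\[
\|v^n-u_\xi(n\tau,\cdot)\|_{\ell^2}\le C\sqrt\delta\le C\sqrt\delta\,(1+nh)\epsilon,
\]
and the proof is complete. \qed

\end{document}
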